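\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\TT{\mathbb{T}}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\II{\mathbb{I}}
\def\Acal{\mathcal{A}}\def\Ccal{\mathcal{C}}\def\Ecal{\mathcal{E}}
\def\Ncal{\mathcal{N}}\def\Rcal{\mathcal{R}}\def\Tcal{\mathcal{T}}
\def\Vcal{\mathcal{V}}\def\HH{\mathfrak{H}}\def\op{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A phase transition in the tails of the nodal volume of arithmetic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10, 58J50; Secondary 60G15, 60G60, 11P21}

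\begin{document}

\begin{abstract}
We determine the logarithmic asymptotics, with the exact constant, of the probability that the nodal volume of an arithmetic random wave on $\TT^d$, $d\geq3$, falls below its mean. The result holds from the scale of the standard deviation down to probabilities $\exp(-\Ncal^{1-\epsilon})$, where $\Ncal$ is the dimension of the eigenspace. For $d\geq5$ there is a phase transition. The tail is Gaussian up to an explicit threshold and exponential beyond it, and at the threshold the conditioned wave begins to lose its isotropy. The upper tail stays Gaussian across the threshold. The proof combines stochastic calculus in the eigenspace with the $\ell^2$-decoupling theorem of Bourgain and Demeter.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq3$. For $m\geq1$ put $\Ecal=\{\mu\in\ZZ^d:|\mu|^2=m\}$, $\Ncal=|\Ecal|$ and $E=4\pi^2m$. The \emph{arithmetic random wave} of eigenvalue $E$ on $\TT^d=\RR^d/\ZZ^d$ is
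\[
F(x)=\frac1{\sqrt\Ncal}\sum_{\mu\in\Ecal}a_\mu e(\mu\cdot x),
\]
where the $a_\mu$ are standard complex Gaussians, independent apart from the relations $a_{-\mu}=\overline{a_\mu}$. We let $m\to\infty$, always assuming that $m$ is odd if $d=4$ and that $m\not\equiv0,4,7\pmod 8$ if $d=3$. We write $\Vcal$ for the $(d-1)$-dimensional volume of $F^{-1}(0)$, and
\[
\sigma^2=\frac{\Var(\Vcal)}{\EE[\Vcal]^2}.
\]

The problem of how strongly $\Vcal$ concentrates goes back to Rudnick and Wigman~\cite{RW}. They showed that $\EE[\Vcal]$ is a constant multiple of $\sqrt m$, proved that $\sigma^2\ll\Ncal^{-1/2}$, and conjectured that $\sigma^2\ll\Ncal^{-1}$. In dimensions two and three $\sigma^2\asymp\Ncal^{-2}$ by~\cite{KKW,BM}, and the limit laws are of chi-square type~\cite{MPRW,Cam}. Cherubini and Laaksonen~\cite{CL} proved the conjecture for $d\geq4$, with the bound $\sigma^2\ll m^{-d/2+\epsilon}$ when $d\geq5$. They found that the degenerate correlations of $\Ecal$ contribute
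\begin{equation}\label{eq:CL}
\frac{d-1}{(d+2)^3}\cdot\frac1{\Ncal^2}
\end{equation}
to $\sigma^2$, a term which for $d\geq5$ is smaller than their error term. See~\cite{ST} for a recent account of variance estimates.

Much less is known about the tails. Macci, Rossi and Vidotto~\cite{MRV} obtained a moderate deviation principle for $d=2$, at slowly growing speeds, by comparing $\Vcal$ with its fourth Wiener chaos. They raised the problem of exponential concentration and large deviations. For related counts, exponential upper bounds at a fixed relative deviation are proved in~\cite{NS,Roz,Ngu}, without the exact rate.

In this paper we find the lower tail in almost the whole range of small relative deviations. Set
\[
\theta_*=\tfrac12(d+2)^2\,\Ncal\sigma^2 .
\]
Throughout, $\eta>0$ is fixed and $\theta=\theta_m$ is any sequence such that
\begin{equation}\label{eq:range}
\theta/\sigma\to\infty,\qquad\theta\leq m^{-\eta}.
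\end{equation}

\begin{theorem}\label{thm:lower}
Let $d\geq3$ and assume~\eqref{eq:range}. Then
\[
-\log\PP\bigl(\Vcal\leq(1-\theta)\EE[\Vcal]\bigr)\sim
\begin{cases}
\dfrac{\theta^2}{2\sigma^2}&\text{if }\theta\leq\theta_*,\\[2.5ex]
\dfrac{(d+2)^2}2\,\Ncal\Bigl(\theta-\dfrac{\theta_*}2\Bigr)&\text{if }\theta\geq\theta_*.
\end{cases}
\]
\end{theorem}

For $d\geq5$ we shall see that $\sigma=m^{-d/4+o(1)}$ and $\theta_*=m^{-1+o(1)}$, so each regime occupies a polynomial range. For $d=3$ we have $\theta_*\asymp\sigma$, and only the second occurs. In the upper tail nothing happens at $\theta_*$, and a large excess is far less likely than a deficit of the same size.

\begin{theorem}\label{thm:upper}
Let $d\geq3$ and assume~\eqref{eq:range}. If $\theta=O(\theta_*)$, then
\[
-\log\PP\bigl(\Vcal\geq(1+\theta)\EE[\Vcal]\bigr)\sim\frac{\theta^2}{2\sigma^2}.
\]
In the whole range~\eqref{eq:range} the left-hand side is $\gg\min(\theta^2/\sigma^2,\,m^\delta\theta\Ncal)$ for some $\delta=\delta(d,\eta)>0$.
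\end{theorem}

The transition is caused by a loss of isotropy. For an eigenfunction $f$ define a traceless symmetric matrix and a quartic form by
\begin{equation}\label{eq:Q}
\Lambda(f)=\int_{\TT^d}\Bigl(\frac dE\,\nabla f\otimes\nabla f-f^2\,\II_d\Bigr)dx,
\qquad
Q(f)=-\frac{\tr(\Lambda(f)^2)}{4d(d+2)}.
\end{equation}
The variance of $Q(F)$ is asymptotic to~\eqref{eq:CL}. Although this term is invisible in $\sigma^2$ when $d\geq5$, it accounts for all of a deficit beyond $\theta_*$.

\begin{theorem}\label{thm:break}
Let $d\geq3$ and assume~\eqref{eq:range}. Conditionally on $\Vcal\leq(1-\theta)\EE[\Vcal]$, we have
\[
\theta^{-1}\bigl(|Q(F)|-\max(\theta-\theta_*,0)\bigr)\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

The asymptotics in all three theorems follow from the next statement. Put
\[
G=\frac{\Vcal}{\EE[\Vcal]}-Q .
\]

\begin{proposition}\label{prop:main}
Assume~\eqref{eq:range}, let $H=\min(\theta^2/\sigma^2,\theta\Ncal)$, and suppose that $\sigma^2H/\theta^2\to b$. Then $H\to\infty$, and the pair $\bigl((G(F)-1)/\theta,\ \sqrt{\Ncal/H}\,\Lambda(F)\bigr)$ satisfies a large deviation principle with speed $H$ and good rate function
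\[
(s,A)\longmapsto\frac{s^2}{2b}+\frac{d+2}{8d}\tr(A^2).
\]
Here and below $0/0=0$, and $c/0=\infty$ for $c>0$.
\end{proposition}

For $d\geq5$ one cannot reduce to a single Wiener chaos, and hypercontractivity is too wasteful at these speeds. Instead we regard $F$ as the endpoint of a Brownian motion in the eigenspace, and show that the martingale attached to $G$ has an almost deterministic quadratic variation outside an extremely small event. Decoupling is used to rule out a cheap deviation produced by altering $F$ on a small part of the torus.

Several ideas are borrowed. The isolation of a chi-square term comes from~\cite{MPRW,Cam}. The description of a conditioned Brownian motion by a drift is due to F\"ollmer~\cite{Fol}; see Lehec~\cite{Leh} for its use in functional inequalities. Bounding tails through mixed norms of higher derivatives is the method of Lata\l a~\cite{Lat} and Adamczak and Wolff~\cite{AWo}, who treat smooth functionals and lose constant factors. The separation of regular and singular cubes follows Nazarov and Sodin~\cite{NS}.

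Our method loses factors $m^\epsilon$, so it does not reach fixed $\theta$. Nor do we determine the order of the upper tail when $\theta/\theta_*\to\infty$.

\subsection*{Notation}
We may assume that $\eta\leq1/10$ and that $m$ is large. Implied constants depend on $d$, $\eta$ and $\epsilon$. The letter $\delta$ denotes a constant in $(0,\eta]$, depending on $d$ and $\eta$, which we decrease finitely many times. We put
\[
H_0=\Ncal m^{-\eta/2}.
\]

\section{Lattice Points on Spheres and Multilinear Forms}

Under our assumptions on $m$ we have $\Ncal=m^{d/2-1+o(1)}$, and the points $\mu/\sqrt m$ equidistribute on the unit sphere; see~\cite[Chapter~11]{Iwa}, and~\cite{Duk} for $d=3$. Let $r(x)=\Ncal^{-1}\sum_{\mu}e(\mu\cdot x)$ be the covariance function, let $\Ccal(4)$ be the set of quadruples in $\Ecal^4$ with sum zero, and let
\[
\Rcal=\int_{\TT^d}r^4\,dx=\frac{|\Ccal(4)|}{\Ncal^4}.
\]

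\begin{lemma}\label{lem:r}
We have $\widehat{r^2}(0)=\Ncal^{-1}$ and $\Rcal\gg\Ncal^{-2}+m^{-d/2}$. Moreover,
\[
\widehat{r^2}(\xi)\ll m^{-1/3}\Ncal^{-1}\quad(\xi\neq0),\qquad
\widehat{r^3}(\xi)\ll m^{-1/3}\Ncal^{-1},\qquad
\widehat{r^4}(\xi)\leq\Rcal.
\]
\end{lemma}

\begin{proof}
The number $\Ncal^k\widehat{r^k}(\xi)$ counts representations of $\xi$ as a sum of $k$ points of $\Ecal$. If $\xi\neq0$ and $\mu,\xi-\mu\in\Ecal$, then $2\mu\cdot\xi=|\xi|^2$. Choose three coordinates on which $\xi$ is not identically zero and fix the other coordinates of $\mu$. What remains is a lattice point on a plane section of a sphere in $\RR^3$, and there are $O(m^\epsilon)$ of these (see~\cite[\S2]{BR}). Hence $\Ncal^2\widehat{r^2}(\xi)\ll m^{(d-3)/2+\epsilon}$. The bound for $\widehat{r^3}(\xi)=\Ncal^{-1}\sum_\mu\widehat{r^2}(\xi-\mu)$ follows, and the one for $\widehat{r^4}$ is trivial. Finally, $\Rcal=\sum\widehat{r^2}(\xi)^2$, where the $\widehat{r^2}(\xi)$ sum to one and only $O(m^{d/2})$ of them are non-zero.
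\end{proof}

Let $\HH$ be the real eigenspace with the norm $\|h\|=\sqrt\Ncal\,\|h\|_2$, so that $F$ is a standard Gaussian vector in $\HH$. For multilinear forms on $\HH$ we write $\|\cdot\|$ for the Hilbert--Schmidt norm. Square brackets denote the insertion of arguments. Put
\[
\partial=\sqrt{d/E}\,\nabla_x,\qquad Jh=(h,\partial h).
\]
By the symmetries of $\Ecal$, each $JF(x)$ is a standard Gaussian vector in $\RR^{d+1}$. We have
\begin{equation}\label{eq:J}
\|Jh\|_\infty\leq\|h\|,\qquad
\|Jh\|_2\ll\frac{\|h\|}{\sqrt\Ncal},\qquad
\|Jh\|_q\ll m^\epsilon\frac{\|h\|}{\sqrt\Ncal},\qquad q=\frac{2(d+1)}{d-1}.
\end{equation}
The last inequality is the bound $\|h\|_q\ll m^\epsilon\|h\|_2$ for toral eigenfunctions, due to Bourgain and Demeter~\cite[\S2]{BD}, applied to each component of $Jh$.

A function $w$ on $\TT^d$ with values in the $k$-linear forms on $\RR^{d+1}$ defines a form on $\HH$ by
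\[
\Tcal_k(w)[h_1,\dots,h_k]=\int_{\TT^d}w[Jh_1,\dots,Jh_k]\,dx.
\]

\begin{lemma}\label{lem:T}
For $k\leq4$ we have
\[
\|\Tcal_k(w)\|^2\ll\sum_{\xi}\widehat{r^k}(\xi)|\widehat w(\xi)|^2,
\qquad
\|\Tcal_2(w)\|_\op\ll\frac1\Ncal\min\bigl(\|w\|_\infty,\ m^\epsilon\|w\|_{(d+1)/2}\bigr).
\]
\end{lemma}

\begin{proof}
In the orthonormal basis $\Ncal^{-1/2}e(\mu\cdot x)$ of the complexification of $\HH$, the entries of $\Tcal_k(w)$ are $O(\Ncal^{-k/2}|\widehat w(-\mu_1-\dots-\mu_k)|)$. The second bound follows from H\"older's inequality and~\eqref{eq:J}.
\end{proof}

In particular, each entry of $M(f,h)=\int Jf\otimes Jh\,dx$ is a bilinear form with
\begin{equation}\label{eq:M}
\|M_{ij}\|_\op\ll\Ncal^{-1},\qquad\|M_{ij}\|\ll\Ncal^{-1/2}.
\end{equation}
For a traceless symmetric matrix $A$ put $\ell_A=\tr(A\Lambda)$. Then
\[
\ell_A(F)=\frac d{m\Ncal}\sum_{\mu\in\Ecal}|a_\mu|^2\,\mu\cdot A\mu
\]
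has mean zero. The mean square of $\xi\cdot A\xi$ over the unit sphere is $2\tr(A^2)/(d(d+2))$, so equidistribution gives
\begin{equation}\label{eq:ell}
\Var(\ell_A(F))=\tfrac12\|\nabla^2\ell_A\|^2\sim\frac{4d}{d+2}\cdot\frac{\tr(A^2)}\Ncal,
\qquad
\|\nabla^2\ell_A\|_\op\ll\frac{|A|}\Ncal.
\end{equation}
By the equivalence of moments of Gaussian quadratic forms, $\EE[Q(F)^2]\ll\Ncal^{-2}$.

\section{Proof of Proposition~\ref{prop:main}}

In this section we prove Proposition~\ref{prop:main} and the theorems, taking for granted three lemmas whose proofs occupy sections~\ref{S4}--\ref{S6}.

\subsection{The Kac--Rice martingale}
Let $(F_t)_{0\leq t\leq1}$ be a standard Brownian motion in $\HH$ with $F_1=F$, and write $\tau=\tau_t=\sqrt{1-t}$. For a functional $R$ on $\HH$ of polynomial growth, let $R_t$ and $\nabla^kR_t$ denote the function $f\mapsto\EE[R(f+\tau F)]$ and its $k$-th derivative, evaluated at $f=F_t$. These are martingales, and It\^o's formula gives, for $t<1$,
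\begin{equation}\label{eq:ito}
d(\nabla^kR_t)=\nabla^{k+1}R_t[dF_t].
\end{equation}
The Hermite expansion shows that
\begin{equation}\label{eq:hermite}
\|\nabla^kR_0\|^2\leq k!\Var(R(F))\qquad(k\geq1).
\end{equation}

Let $\Phi(f)$ be the nodal volume of $f$ divided by $\EE[\Vcal]$, so that $G=\Phi-Q$. Counting zeros on lines parallel to the axes gives $\Phi\ll1$. By the Kac--Rice formula~\cite[Theorem~6.8]{AW},
\begin{equation}\label{eq:KR}
\EE[\Phi(f+\tau F)]=\int_{\TT^d}\phi\Bigl(\frac{Jf}\tau\Bigr)dx,
\qquad
\phi(y,z)=\gamma(y)g(z),
\end{equation}
where $\gamma(y)=e^{-y^2/2}$ and $g(z)=\EE|z+Z|/\EE|Z|$, with $Z$ standard Gaussian in $\RR^d$. The same formula holds on subsets of $\TT^d$. Since $g(z)={}_1F_1(-\frac12;\frac d2;-\frac12|z|^2)$, we have
\begin{equation}\label{eq:taylor}
\phi(y,z)=1+\Bigl(\frac{|z|^2}{2d}-\frac{y^2}2\Bigr)
+\Bigl(\frac{y^4}8-\frac{y^2|z|^2}{4d}-\frac{|z|^4}{8d(d+2)}\Bigr)+\cdots.
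\end{equation}
Let $T=\nabla^4\phi(0)$.

\begin{lemma}\label{lem:basic}
We have $\nabla^k\Phi_0=0$ for $k=1,2,3$, and $\sigma^2\gg\Rcal$. Moreover, with $M^{ij}=M(h_i,h_j)$,
\begin{equation}\label{eq:pairings}
\nabla^4Q[h_1,h_2,h_3,h_4]=T[M^{12},M^{34}]+T[M^{13},M^{24}]+T[M^{14},M^{23}].
\end{equation}
\end{lemma}

\begin{proof}
The odd derivatives vanish by parity. The second vanishes because $\int|\partial h|^2=d\int h^2$, which is Berry's cancellation.

The matrix $M=M(f,f)$ is block diagonal with blocks $\alpha$ and $\alpha\II_d+\Lambda(f)$, where $\alpha=\int f^2$. By Wick's formula, $\frac18T[M,M]$ is the mean of the quartic term in~\eqref{eq:taylor} under the centred Gaussian law of covariance $M$. This mean is
\[
\frac{3\alpha^2}8-\frac{\alpha^2}4-\frac{d(d+2)\alpha^2+2\tr(\Lambda^2)}{8d(d+2)}=Q(f),
\]
and~\eqref{eq:pairings} follows by differentiation.

In the exponential basis the entries of $\nabla^4\Phi_0=\Tcal_4(T)$ vanish off $\Ccal(4)$. On $\Ccal(4)$ they equal
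\[
\frac1{\Ncal^2}\Bigl(1-\frac d{d+2}\sum_{j=2}^4\frac{(\mu_1\cdot\mu_j)^2}{m^2}\Bigr).
\]
If $\mu_1,\mu_2,-\mu_3,-\mu_4$ have nearly the same direction, the bracket is close to $-2(d-1)/(d+2)$. Partition the sphere into boundedly many pieces of small diameter. By the triangle inequality in $L^4$, one piece contains $\gg|\Ccal(4)|$ such quadruples. Now~\eqref{eq:hermite} gives $\sigma^2\gg\Rcal$.
\end{proof}

In particular $\sigma\gg1/\Ncal$, so~\eqref{eq:range} implies that $\theta\Ncal\to\infty$. For $d\geq5$, Lemmas~\ref{lem:r} and~\ref{lem:basic} together with~\cite[Theorem~1.1]{CL} give $\sigma^2=m^{-d/2+o(1)}$.

\subsection{Conditioning on rare events}
Let $\Acal$ be an event of the Brownian path with $\PP(\Acal)\geq e^{-H}$, and write $\EE_\Acal$ for expectation conditional on $\Acal$. The conditional law has relative entropy at most $H$. By F\"ollmer's theorem (see~\cite{Fol} or~\cite[Theorem~2]{Leh}), under this law there are an adapted process $u$ and a Brownian motion $B$ such that
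\begin{equation}\label{eq:drift}
dF_t=dB_t+u_t\,dt,\qquad\EE_\Acal\int_0^1\|u_t\|^2\,dt\leq2H.
\end{equation}
Conditional expectations are turned into tail bounds as follows.
\begin{itemize}
\item[(P)] If $\EE_\Acal Y\leq y$ for every $\Acal\subseteq\Omega$ with $\PP(\Acal)\geq e^{-H}$, then $\PP(\Omega\cap\{Y>y\})<e^{-H}$.
\end{itemize}
Indeed, otherwise we could take $\Acal=\Omega\cap\{Y>y\}$.

We run the martingales up to the time $t_1=1-\tau_1^2$, where $\tau_1=m^{-C_0}\leq\Ncal^{-2}$. The large constant $C_0=C_0(d)$ is chosen in section~\ref{S6}. Let
\[
\Omega_0=\Bigl\{\sup_{t\leq1}\|F_t\|\leq2\sqrt\Ncal,\quad\|F-F_{t_1}\|\leq2\tau_1\sqrt\Ncal\Bigr\}.
\]
Doob's inequality for $\exp(\|F_t\|^2/4)$ gives $\PP(\Omega_0^c)\ll e^{-\Ncal/2}$.

\begin{lemma}\label{lem:A}
There is an event $\Omega_1\subseteq\Omega_0$ with $\PP(\Omega_1^c)\ll e^{-H_0}$ on which
\begin{equation}\label{eq:A}
\|\nabla^{k+1}G_t[h]\|\ll m^{-\delta}\tau^{-k-1}\frac{\|h\|}\Ncal
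\qquad(k=1,2,3,\ t\leq t_1,\ h\in\HH).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:B}
Define $X\geq0$ by $X^2=\frac16\int_0^{t_1}(t_1-t)^3\|\nabla^4\Phi_t\|^2\,dt$. If $\Acal\subseteq\Omega_0$ and $\PP(\Acal)\geq e^{-H_0}$, then
\[
(\EE_\Acal X^2)^{1/2}=\sigma\bigl(1+O(m^{-\delta})\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:C}
For $1\leq H\leq H_0$ we have $\PP\bigl(|\Phi(F)-\Phi_{t_1}|>m^{-\delta}H/\Ncal\bigr)\ll e^{-H}$.
\end{lemma}

\subsection{The quadratic variation}
Write $\langle R\rangle=\int_0^{t_1}\|\nabla R_t\|^2\,dt$.

\begin{proposition}\label{prop:QV}
Let $R=cG+\ell_A$ with $c\in\{0,1\}$, and let $1\leq H\leq H_0$. Outside an event of probability $O(e^{-H})$,
\begin{equation}\label{eq:QV}
\langle R\rangle^{1/2}=\bigl(c\sigma^2+\Var(\ell_A(F))\bigr)^{1/2}
+O\biggl(\frac1\Ncal+m^{-\delta}\Bigl(\sigma+\frac{\sqrt H}\Ncal+\frac{|A|}{\sqrt\Ncal}\Bigr)\biggr).
\end{equation}
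\end{proposition}

\begin{proof}
Let $\Acal\subseteq\Omega_1$ with $\PP(\Acal)\geq e^{-H}$, and set
\[
V_k^2=\EE_\Acal\int_0^{t_1}\frac{(t_1-t)^{k-1}}{(k-1)!}\|\nabla^kR_t\|^2\,dt.
\]
For $k=1,2,3$, equations~\eqref{eq:ito} and~\eqref{eq:drift} give
\[
\nabla^kR_t=\nabla^kR_0+\int_0^t\nabla^{k+1}R_s[dB_s]+\int_0^t\nabla^{k+1}R_s[u_s]\,ds.
\]
By Lemma~\ref{lem:A} and~\eqref{eq:ell}, the last integrand has norm $\ll\beta\tau_s^{-k-1}\|u_s\|$, where $\beta=(m^{-\delta}+|A|)/\Ncal$. We apply It\^o's isometry to the first two terms, and Hardy's inequality
\[
\int_0^{t_1}(t_1-t)^{k-1}\Bigl(\int_0^tv(s)\,ds\Bigr)^2dt\leq\frac4{k^2}\int_0^{t_1}(t_1-t)^{k+1}v(t)^2\,dt
\]
to the third. Since $t_1-t\leq\tau^2$, the singular factors cancel, and
\[
V_k=\Bigl(\frac{t_1^k}{k!}\|\nabla^kR_0\|^2+V_{k+1}^2\Bigr)^{1/2}+O(\beta\sqrt H).
\]
Here $\nabla R_0$ and $\nabla^3R_0$ vanish, while $\nabla^2R_0=\nabla^2\ell_A-c\nabla^2Q_0$. By~\eqref{eq:hermite}, both $\nabla^2Q_0$ and the constant form $\nabla^4Q$ have norm $O(1/\Ncal)$. Lemma~\ref{lem:B} therefore gives $V_4=c\sigma+O(m^{-\delta}\sigma+1/\Ncal)$. As $H/\Ncal\leq m^{-\eta/2}$, we conclude that $V_1=(\EE_\Acal\langle R\rangle)^{1/2}$ equals the right-hand side of~\eqref{eq:QV}. It remains to apply (P) to $\langle R\rangle$ and to $-\langle R\rangle$.
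\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
We have seen that $H\to\infty$. Call an event negligible if its probability is $O_L(e^{-LH})$ for every $L$. Consider the vector-valued martingale
\[
Z_t=\Bigl(\frac{\sqrt H}\theta(G_t-G_0),\ \sqrt\Ncal\,\Lambda(F_t)\Bigr),\qquad t\leq t_1.
\]
Apply Proposition~\ref{prop:QV} with $m^{\delta/2}H\leq H_0$ in place of $H$ and $\theta\sqrt{\Ncal/H}\,A$ in place of $A$, and multiply by $\sqrt H/\theta$. Since $H\leq\theta\Ncal$ and $\sigma\sqrt H\leq\theta$, the error is $o(1)$ for fixed $A$. By polarisation and~\eqref{eq:ell}, the covariation matrix satisfies
\[
\langle Z\rangle=\Sigma+o(1),\qquad\Sigma=\mathrm{diag}\Bigl(b,\ \frac{4d}{d+2}\,\II\Bigr),
\]
outside a negligible event.

Stop $Z$ when the trace of its covariation reaches $\tr\Sigma+1$. This changes $Z_{t_1}$ only on a negligible event. For a fixed vector $\lambda$, the variable $\exp(\sqrt H\lambda\cdot Z_{t_1}-\frac H2\lambda\cdot\langle Z\rangle\lambda)$ has mean one. Both it and $\exp(\sqrt H\lambda\cdot Z_{t_1})$ have second moment $e^{O(H)}$. We may thus discard negligible events by the Cauchy--Schwarz inequality, and obtain
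\[
\frac1H\log\EE\exp\bigl(\sqrt H\lambda\cdot Z_{t_1}\bigr)\longrightarrow\tfrac12\lambda\cdot\Sigma\lambda.
\]
The G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} gives the required large deviation principle for $Z_{t_1}/\sqrt H$.

Finally, $G_0=1+O(1/\Ncal)$, and on $\Omega_0$ both $\Lambda(F)-\Lambda(F_{t_1})$ and $Q(F)-Q_{t_1}$ are $O(\tau_1)$. Lemma~\ref{lem:C}, with $m^{\delta/2}H$ in place of $H$, gives $\Phi(F)-\Phi_{t_1}=o(\theta)$ outside a negligible event. Hence the pair in the proposition is exponentially equivalent to $Z_{t_1}/\sqrt H$. \qed

\subsection{Proof of the theorems}
Passing to subsequences, we may assume that $\sigma^2H/\theta^2\to b$ and $H/(\theta\Ncal)\to a$, where $\max(a,b)=1$. By Proposition~\ref{prop:main} and the contraction principle, the pair $(s,x)=((G-1)/\theta,-Q/\theta)$ satisfies a large deviation principle with speed $H$ and good rate function
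\[
I(s,x)=\frac{s^2}{2b}+\frac{(d+2)^2x}{2a}\qquad(x\geq0).
\]
Note that $(\Phi-1)/\theta=s-x$. The infimum of $I$ over $\{s-x\leq-1\}$ is finite and positive, and it equals the infimum over $\{s-x<-1\}$. It is attained only at
\[
x=\max\Bigl(1-\frac{(d+2)^2b}{2a},\,0\Bigr)=\lim\max\Bigl(1-\frac{\theta_*}\theta,\,0\Bigr),\qquad s=x-1.
\]
Evaluating $HI$ at this point gives Theorem~\ref{thm:lower}. The uniqueness of the minimiser gives Theorem~\ref{thm:break}.

If $\theta=O(\theta_*)$, then $b>0$. The infima of $I$ over $\{s-x\geq1\}$ and $\{s-x>1\}$ both equal $1/(2b)$, which proves the first part of Theorem~\ref{thm:upper}. For the second part put $H'=\min(\theta^2/\sigma^2,m^{\delta/2}\theta\Ncal)$. Outside an event of probability $O(e^{-H'})$, Proposition~\ref{prop:QV} gives $\langle G\rangle\ll\theta^2/H'$. Lemma~\ref{lem:C} and $Q\leq0$ likewise give
\[
\Phi(F)-1\leq G_{t_1}-G_0+o(\theta).
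\]
We conclude by the martingale inequality $\PP(G_{t_1}-G_0\geq y,\ \langle G\rangle\leq v)\leq e^{-y^2/(2v)}$. \qed

\section{Proof of Lemma~\ref{lem:A}}\label{S4}

\subsection{Local bounds}
The density in~\eqref{eq:KR} can be as large as $1/\tau$, but its averages over a wavelength are almost bounded. We use a consequence of the formulas of Jensen and Crofton~\cite[Proposition~6.7]{DF}. Suppose that $p$ is holomorphic on the ball of radius $2$ in $\mathbb C^d$, real on real points, and $|p|\leq e^k|p(0)|$ with $k\geq1$. Then its real zero set has volume $O(k)$ in a fixed smaller concentric ball. For $f\in\HH$ we have $|f(x+iy)|\leq e^{2\pi\sqrt m|y|}\|f\|$. After rescaling, it follows that for a cube $K$ of side $\asymp m^{-1/2}$ and any $x\in K$,
\begin{equation}\label{eq:DF}
\mathrm{vol}_{d-1}\bigl(K\cap f^{-1}(0)\bigr)\ll m^{-(d-1)/2}\log\frac{e\|f\|}{|f(x)|}.
\end{equation}

Let $\Psi$ be the periodisation of $m^{d/2}(1+\sqrt m|x|)^{-d-1}$. Let $\psi$ be that of $m^{d/2}\psi_0(\sqrt mx)$, where $\psi_0$ is a real even Schwartz function with $\widehat\psi_0=1$ on the ball of radius $4$. Then $|\psi|+|\partial\psi|\ll\Psi$, $\Psi*\Psi\ll\Psi$ and $\int\Psi\ll1$.

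\begin{lemma}\label{lem:local}
If $\|f\|\leq2\sqrt\Ncal$, $\tau_1\leq\rho\leq4$ and $h\in\HH$, then
\[
\Psi*\phi(Jf/\rho)\ll\log m,\qquad
\Psi*\bigl(\phi(Jf/\rho)|Jh|\bigr)\ll(\log m)\,\Psi*|Jh|.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:DF} to $f+\rho F$ and take expectations. Since $f(x)+\rho F(x)$ has density at most $1/\rho$, we get $\int_K\phi(Jf/\rho)\ll m^{-d/2}\log m$. Hence $\int\phi(Jf/\rho)W\ll\log m\int W$ for every $W\geq0$ that varies by at most a bounded factor on each such cube. Take $W=\Psi(x-\cdot)$ and $W=\Psi(x-\cdot)(\Psi*|Jh|)$, and note that $Jh=\psi*Jh$.
\end{proof}

For $k\leq4$ define
\[
w^k_t=\tau^{-k}\,\psi*\nabla^k\phi(JF_t/\tau),\qquad
D^k_th=\tau^{-k-1}\,\psi*\bigl(\nabla^{k+1}\phi(JF_t/\tau)[Jh]\bigr).
\]
The function $\phi(v/\tau)$ solves the backward heat equation, so $dw^k_t=D^k_t(dF_t)$. A product of at most four elements of $\HH$ is unchanged by convolution with $\psi$. Therefore
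\[
\nabla^k\Phi_t=\Tcal_k(w^k_t),\qquad\nabla^{k+1}\Phi_t[h]=\Tcal_k(D^k_th).
\]
We have $g(z)\asymp1+|z|$, and all derivatives of $g$ are bounded, so $|\nabla^k\phi(v)|\ll\phi(v/2)$. Thus on $\Omega_0$, for $t\leq t_1$, Lemma~\ref{lem:local} and~\eqref{eq:J} give
\begin{equation}\label{eq:wD}
\|w^k_t\|_\infty\ll\frac{\log m}{\tau^k},\qquad
\|D^k_th\|_\infty+\sqrt\Ncal\,\|D^k_th\|_2\ll\frac{\log m}{\tau^{k+1}}\|h\|.
\end{equation}

In the rest of this section and in the next, $\Acal\subseteq\Omega_0$ is an event with $\PP(\Acal)\geq e^{-H_0}$. Suppose that $dY_t=L_t\,dF_t$, where $Y$ takes values in a Euclidean space and $Y_0=0$. Suppose also that, for some $k\geq1$, we have $\|L_t\|_\op\leq\alpha\tau^{-k-1}$ on $\Acal$ and $\EE_\Acal\|L_t\|^2\leq\beta^2\tau^{-2k-2}$. Then
\begin{equation}\label{eq:doob}
\EE_\Acal\sup_{t\leq t_1}\tau^{2k}\|Y_t\|^2\ll(\beta^2+\alpha^2H_0)\log m.
\end{equation}
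To see this, insert~\eqref{eq:drift}. On each of the $O(\log m)$ dyadic ranges of $\tau$, use Doob's inequality for the stochastic integral and the Cauchy--Schwarz inequality for the drift.

\subsection{The case $k=3$}
Lemmas~\ref{lem:r} and~\ref{lem:T} and~\eqref{eq:wD} give
\[
\|\nabla^4\Phi_t[h]\|\ll m^{-1/6}(\log m)\,\tau^{-4}\|h\|/\Ncal.
\]
By~\eqref{eq:pairings} and~\eqref{eq:M}, $\|\nabla^4Q[h]\|\ll\Ncal^{-3/2}\|h\|$. Thus~\eqref{eq:A} holds for $k=3$ on all of $\Omega_0$.

\subsection{The case $k=2$}
First let $Y_t=\int w^4_t\,dx-T$. By~\eqref{eq:wD} we can apply~\eqref{eq:doob} with $k=4$ and $\alpha,\beta\ll\Ncal^{-1/2}\log m$. Hence $\EE_\Acal|Y_t|^2\ll m^{-\delta}\tau^{-8}$.

Next consider the linear map from $\HH$ to bilinear forms on $\RR^{d+1}$ given by
\[
U_th=\int_{\TT^d}w^3_t[Jh]\,dx-T[M(F_t,h)].
\]
It satisfies $U_0=0$ and
\[
dU_t\,h=\int_{\TT^d}(w^4_t-T)[Jh,J\,dF_t]\,dx.
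\]
Each component of the right-hand side is a form $\Tcal_2$ evaluated at $(h,dF_t)$. By Lemma~\ref{lem:T} its operator norm is $\ll\tau^{-4}\Ncal^{-1}\log m$. Separating the frequency $\xi=0$, we find that its squared Hilbert--Schmidt norm is
\[
\ll\Ncal^{-1}\bigl(|Y_t|^2+m^{-1/3}\tau^{-8}\log^2m\bigr).
\]
We apply~\eqref{eq:doob} with $k=3$, and then (P). This gives an event $\Omega'\subseteq\Omega_0$, whose complement has probability $O(e^{-H_0})$, on which
\[
\|U_t\|\ll m^{-\delta}\tau^{-3}\Ncal^{-1/2}\qquad(t\leq t_1).
\]

The mean of $D^2_th$ over $\TT^d$ is $U_th+T[M(F_t,h)]$. Let $\widetilde D_th$ be $D^2_th$ minus this mean. Since $\nabla^3Q_t=\nabla^4Q[F_t]$, the first term in~\eqref{eq:pairings} cancels the contribution of $T[M(F_t,h)]$; this is why $Q$ was subtracted. We are left with
\begin{multline*}
\nabla^3G_t[h,h_1,h_2]=\Tcal_2(\widetilde D_th)[h_1,h_2]+\Tcal_2(U_th)[h_1,h_2]\\
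-T[M(F_t,h_1),M(h,h_2)]-T[M(F_t,h_2),M(h,h_1)].
\end{multline*}
We take Hilbert--Schmidt norms in $(h_1,h_2)$. The first term involves only frequencies $\xi\neq0$, so it is $\ll m^{-1/6}(\log m)\tau^{-3}\|h\|/\Ncal$. The second is $\ll\Ncal^{-1/2}\|U_t\|\|h\|$. By~\eqref{eq:M} the last two are $\ll\Ncal^{-2}\|F_t\|\|h\|\ll\Ncal^{-3/2}\|h\|$. Thus~\eqref{eq:A} holds for $k=2$ on $\Omega'$.

\subsection{The case $k=1$}
Assume now that $\Acal\subseteq\Omega'$. By~\eqref{eq:ito} and~\eqref{eq:drift},
\[
\nabla^2G_t=-\nabla^2Q_0+S_t+\Tcal_2(\Delta_t)-\int_0^t\nabla^4Q[F_s,u_s]\,ds,
\]
where
\[
S_t=\int_0^t\nabla^3G_s[dB_s],\qquad\Delta_t=\int_0^tD^2_su_s\,ds.
\]
We estimate the operator norm of each term. Since $\EE[\Lambda(F)]=0$, the definition~\eqref{eq:Q} and~\eqref{eq:M} give $\|\nabla^2Q_0\|_\op\ll\Ncal^{-2}$. The last term is $\ll\Ncal^{-3/2}\int_0^1\|u_s\|\,ds$, whose conditional mean is $\ll m^{-\eta/4}/\Ncal$.

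Let $(e_j)$ be an orthonormal basis of $\HH$, and view $P_j=\nabla^3G_s[e_j]$ as a symmetric operator. Since $\sum_j\|P_jh\|^2=\|\nabla^3G_s[h]\|^2$, the case $k=2$ says that $\sum_jP_j^2\leq\beta_s^2\,\II$, with a deterministic $\beta_s\ll m^{-\delta}\tau_s^{-3}/\Ncal$. We argue as in the noncommutative Khintchine inequality. For an integer $p\geq1$, the It\^o drift of $\tr(S_s^{2p})$ is
\[
p\sum_j\sum_{i=0}^{2p-2}\tr\bigl(S_s^iP_jS_s^{2p-2-i}P_j\bigr)\leq p(2p-1)\beta_s^2\tr(S_s^{2p-2}),
\]
as one sees by diagonalising $S_s$ and using Young's inequality. By induction, $\EE_\Acal\tr(S_t^{2p})\ll_p\Ncal(\int_0^t\beta_s^2\,ds)^p$. For large fixed $p$, Doob's inequality now gives
\[
\EE_\Acal\sup_{s\leq t}\|S_s\|_\op\ll m^{-\delta/2}\tau^{-2}/\Ncal.
\]

Finally, let $\Delta^*(x)=\sup_{s\leq t}|\Delta_s(x)|$. The $L^2$ bound in~\eqref{eq:wD} and the Cauchy--Schwarz inequality give
\[
\EE_\Acal\|\Delta^*\|_2^2\ll m^{-\eta/2}\tau^{-4}\log^2m.
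\]
On the other hand $\Delta_s=w^2_s-w^2_0-\int_0^sD^2_{s'}\,dB_{s'}$. The $L^\infty$ bounds in~\eqref{eq:wD} and the Burkholder--Davis--Gundy inequality therefore give, for every $x$,
\[
\EE_\Acal\,\Delta^*(x)^{d+1}\ll(\tau^{-2}\log m)^{d+1}.
\]
Interpolating, we get $\EE_\Acal\|\Delta^*\|_{(d+1)/2}\ll m^{-\delta}\tau^{-2}$. The decoupling bound in Lemma~\ref{lem:T} then yields
\[
\EE_\Acal\sup_{s\leq t}\|\Tcal_2(\Delta_s)\|_\op\ll m^{\epsilon-\delta}\tau^{-2}/\Ncal.
\]

Summing over dyadic ranges of $\tau$ and decreasing $\delta$, we obtain
\[
\EE_\Acal\sup_{t\leq t_1}\tau^2\|\nabla^2G_t\|_\op\ll m^{-\delta}/\Ncal.
\]
Now (P) produces the event $\Omega_1\subseteq\Omega'$. \qed

\section{Proof of Lemma~\ref{lem:B}}\label{S5}

Put $\tau_0=m^{-\eta/8}$ and write $X^2=X_0^2+X_1^2$, where $X_0^2$ is the part of the integral with $\tau\geq\tau_0$. Lemmas~\ref{lem:r}, \ref{lem:T} and~\ref{lem:basic} give
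\begin{equation}\label{eq:T4}
\|\Tcal_4(w)\|\ll\sigma\|w\|_2.
\end{equation}

\subsection{The smooth part}
In the definition of $X_0$, replace $F_t$ by its projection onto the ball of radius $2\sqrt\Ncal$. This changes nothing on $\Omega_0$. By~\eqref{eq:wD} and~\eqref{eq:T4}, the form $\nabla^4\Phi_t$ is a Lipschitz function of $F_t$ on that ball, with constant $\ll\sigma\tau^{-5}\Ncal^{-1/2}\log m$. Hence $X_0$ is a Lipschitz function of the path in the supremum norm, with constant
\[
L\ll\sigma\tau_0^{-1}\Ncal^{-1/2}\log m.
\]
Let $x_0$ be its mean under Wiener measure. By the Gaussian Poincar\'e inequality its variance is at most $L^2$. Comparing the paths of $F$ and $B$ in~\eqref{eq:drift}, we find that
\begin{equation}\label{eq:X0}
\EE_\Acal|X_0-x_0|^2\ll L^2H_0\ll\sigma^2m^{-\eta/4}\log^2m.
\end{equation}

\subsection{The rough part}
We claim that
\begin{equation}\label{eq:rough}
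\EE_\Acal\,\tau^4\|w^4_t\|_1\ll m^{-\delta}\qquad(\tau_1\leq\tau\leq\tau_0).
\end{equation}
Write $(y,z)=JF_t/\tau$, so that $\partial y=z$. Put
\[
\kappa=m^{-\eta/32},\qquad n=\frac z{\sqrt{|z|^2+\kappa^2/\tau^2}}.
\]
Every component of $\nabla^4\phi(y,z)$ containing a derivative in $z$ is $O(\gamma(y/2))$. The remaining component is $\gamma^{(4)}(y)g(z)$, and
\[
g(z)=\frac{z\cdot n}{\EE|Z|}+O\bigl(1+\min(|z|,\kappa/\tau)\bigr),
\qquad
\gamma^{(4)}(y)\,z\cdot n=\partial\cdot\bigl(\gamma'''(y)n\bigr)-\gamma'''(y)\,\partial\cdot n.
\]
Moreover $|\partial\cdot n|\ll|\partial^2F_t|/\kappa$, which has $L^2$ norm $O(1/\kappa)$ on $\Omega_0$. We convolve with $\psi$, move the divergence onto $\psi$, and apply the Cauchy--Schwarz inequality. The result is $\tau^4\|w^4_t\|_1\ll\kappa^{-1}\Xi_1^{1/2}+\Xi_2$, where
\[
\Xi_1=\int_{\TT^d}\gamma\Bigl(\frac{F_t}{2\tau_0}\Bigr)dx,
\qquad
\Xi_2=\frac1\tau\int_{\TT^d}\gamma\Bigl(\frac{F_t}{2\tau}\Bigr)\min(|\partial F_t|,\kappa)\,dx.
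\]
Comparing $F_t$ with $B_t$ gives $\EE_\Acal\Xi_1\ll\tau_0+\tau_0^{-1}\sqrt{H_0/\Ncal}\ll m^{-\eta/8}$.

For $s\leq t$, the expectation of $\Xi_2$ under $\PP$ given $F_s=f$ is
\[
\frac2\rho\int_{\TT^d}\gamma\Bigl(\frac f\rho\Bigr)\,\EE\min\bigl(|\partial f+\sqrt{t-s}\,Z|,\kappa\bigr)\,dx,
\qquad\rho^2=4\tau^2+t-s\asymp\tau_s^2.
\]
For $s=0$ this is at most $2\kappa$. The gradient of the integrand with respect to $Jf$, including the factor $2/\rho$, is $\ll\rho^{-1}\phi(Jf/(2\rho))$. By Lemma~\ref{lem:local}, the gradient in $\HH$ at $f=F_s$ therefore has norm $\ll\tau_s^{-1}\Ncal^{-1/2}\log m$ on $\Omega_0$. It\^o's formula and~\eqref{eq:drift} now give
\[
\EE_\Acal\Xi_2\ll\kappa+m^{-\eta/4}\log^{3/2}m.
\]
This proves~\eqref{eq:rough}. Combining it with~\eqref{eq:T4} and~\eqref{eq:wD}, we obtain
\begin{equation}\label{eq:X1}
\EE_\Acal X_1^2\ll\sigma^2\log m\int_{\tau_1\leq\tau\leq\tau_0}\EE_\Acal\bigl[\tau^4\|w^4_t\|_1\bigr]\frac{dt}{\tau^2}\ll\sigma^2m^{-\delta}\log^2m.
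\end{equation}

\subsection{Identifying the constant}
By~\eqref{eq:X0} and~\eqref{eq:X1}, we have $(\EE_\Acal X^2)^{1/2}=x_0+O(m^{-\delta}\sigma)$, where $x_0$ does not depend on $\Acal$. To find $x_0$, take $\Acal=\Omega_0$. Since $\Phi$ is bounded, a rescaled form of~\eqref{eq:hermite} gives $\|\nabla^4\Phi_t\|\ll\tau^{-4}$ everywhere. So $X^2\ll\log m$, and $\Omega_0^c$ contributes an exponentially small amount to $\EE[X^2]$.

The first three derivatives of $\Phi_0$ vanish, so four applications of It\^o's isometry give $\EE[X^2]=\Var(\Phi_{t_1})$. Finally, we integrate the tail bound of Lemma~\ref{lem:C}, whose proof does not use the present section. This shows that $\Phi(F)-\Phi_{t_1}$ has $L^2$ norm $\ll m^{-\delta}/\Ncal\ll m^{-\delta}\sigma$. Hence $x_0=\sigma(1+O(m^{-\delta}))$. \qed

\section{Singular Cubes}\label{S6}

It remains to prove Lemma~\ref{lem:C}. Take a smooth partition of unity $(\chi_i)$ on $\TT^d$ with $|\partial\chi_i|\ll1$, subordinate to a boundedly overlapping family of cubes $K_i$ of side $\asymp m^{-1/2}$. Define $k_i$ by
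\[
e^{-k_i}=\min_{K_i}|JF|.
\]
We call $K_i$ \emph{singular} if $k_i\geq k_*=C_1\log m$, where $C_1=C_1(d)$ is large. In this section $C$ denotes a constant depending only on $d$.

\begin{lemma}\label{lem:sing}
Let $1\leq H\leq H_0$. Outside an event of probability $O(e^{-H})$,
\[
m^{-d/2}\sum_{K_i\ \mathrm{singular}}k_i\ll m^\epsilon(H/\Ncal)^{q/2}.
\]
\end{lemma}

\begin{proof}
Say that $x_1,\dots,x_n$ are \emph{separated} if, for each $j$, the conditional covariance of $JF(x_j)$ given $JF(x_1),\dots,JF(x_{j-1})$ is at least $\frac12\II$. If we condition on the values of $JF$ at fewer than $n$ points, the covariance of $JF(x)$ becomes $\II-\sum_lJh_l(x)\otimes Jh_l(x)$. Here $(h_l)$ is an orthonormal family in $\HH$ with at most $(d+1)(n-1)$ members.

The function $W=\sum_l|Jh_l|^2$ satisfies $W\ll\Psi*W$, and~\eqref{eq:J} gives $\|\Psi*W\|_{q/2}\ll m^\epsilon(n-1)/\Ncal$. Since $\Psi*W$ varies by a bounded factor on each cube, the set $\{W>1/2\}$ meets at most
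\[
b(n)=O\Bigl(m^{d/2+\epsilon}\bigl((n-1)/\Ncal\bigr)^{q/2}\Bigr)
\]
cubes. Choosing points greedily, we see that any set meeting more than $b(n)$ cubes contains $n$ separated points.

Let $k\geq k_*$. On $\Omega_0$ the function $JF$ has Lipschitz constant $O(\sqrt{m\Ncal})$. Hence there is a deterministic set of at most $m^Ce^{dk}$ points such that every cube with $k_i\geq k$ contains one of them at which $|JF|\leq2e^{-k}$. The probability that this inequality holds at $n$ given separated points is at most $(Ce^{-(d+1)k})^n$. For $C_1$ large, the union bound gives
\[
\PP\bigl(\Omega_0\cap\{\#\{i:k_i\geq k\}>b(n)\}\bigr)\leq(Cm^Ce^{-k})^n\leq e^{-kn/2}.
\]
We use this for $k=2^jk_*$, $j\geq0$, with $n=1+\lfloor4H/k\rfloor$. Then $kn/2\geq H+k/4$, so the exceptional probabilities sum to $O(e^{-H})$. Outside these events, the sum in the lemma is $\ll\sum_kk\,m^\epsilon(H/(k\Ncal))^{q/2}$. This suffices because $q>2$.
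\end{proof}

We now work on $\Omega_0$ and compare the contributions of each $\chi_i$ to $\Phi(F)$ and to $\Phi_{t_1}$.

Suppose first that $K_i$ is singular. At its centre $|JF|\geq e^{-k_i}$. Since $|\partial^2F|\ll\sqrt\Ncal$, Taylor's formula provides a point of $K_i$ at which $|F|\gg e^{-2k_i}/\sqrt\Ncal$. By~\eqref{eq:DF}, the cube contributes $O(m^{-d/2}k_i)$ to $\Phi(F)$. By Lemma~\ref{lem:local}, it contributes $O(m^{-d/2}\log m)=O(m^{-d/2}k_i)$ to $\Phi_{t_1}$. Outside the exceptional event of Lemma~\ref{lem:sing}, the singular cubes therefore contribute in total
\[
\ll m^\epsilon(H/\Ncal)^{q/2}\leq m^{\epsilon-\eta/(d-1)}H/\Ncal.
\]

For the other cubes, write $\Phi_{t_1}=\EE'[\Phi(F+h)]$ with $h=F_{t_1}-F+\tau_1F'$, where $\EE'$ averages over an independent copy $F'$ of $F$. As $\Phi$ is bounded, we may assume that $\|h\|\leq4\tau_1\sqrt\Ncal$ at the cost of an error $O(e^{-\Ncal/2})$. If $C_0$ is large and $K_i$ is not singular, then $|J(F+sh)|\geq\frac12m^{-C_1}$ on $K_i$ for $0\leq s\leq1$. Put $f=F+sh$. The first variation formula gives
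\[
\frac d{ds}\int_{\{f=0\}}\chi_i=-\int_{\{f=0\}}\frac h{|\nabla f|}\,\mathrm{div}\Bigl(\chi_i\frac{\nabla f}{|\nabla f|}\Bigr)\ll m^{C+2C_1}\tau_1.
\]
Taking $C_0$ large in terms of $d$ and $C_1$, we find that the non-singular cubes contribute $O(\Ncal^{-2})$ to $\Phi(F)-\Phi_{t_1}$. This proves Lemma~\ref{lem:C}. \qed

\end{document}
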